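\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lk}{\Lambda_k}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Twist}{Twist}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\colim}{colim}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
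\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\title{Twisted Character Maps without\\ Extension of Scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Generalized character theory describes the height $n$ cohomology of a space in terms of the height $t$ cohomology of an iterated free loop space. The description comes at a price, since the coefficients have to be extended first. The loop space has symmetries, and one expects that remembering more of them should allow a smaller extension. In this paper we find a group of symmetries for which no extension is needed.

Fix a prime $p$ and integers $0\le t<n$, and put $h=n-t$. Let $E$ be a Morava $E$-theory of height $n$ and let $L_t=\pi_0L_{K(t)}E$. For a finite group $G$ and a finite $G$-CW complex $Y$, write
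\[
\Fix_h(Y)=\coprod_{\alpha\colon\Z_p^h\to G}Y^{\im\alpha}.
\]
For $t=0$, Hopkins, Kuhn, and Ravenel \cite[Theorem C]{HKR} proved two things. First, after an extension of scalars, $E^*(Y_{hG})$ becomes the cohomology of $\Fix_n(Y)_{hG}$ with coefficients in a rational ring. Second, taking invariants for $GL_n(\Z_p)$ undoes the extension and gives back $p^{-1}E^*(Y_{hG})$.

Stapleton \cite{St1} proved the first statement for all $t$, over a ring $C_t$ that splits the $p$-divisible group of $E$. Lurie \cite{Lu} extended it to $\pi$-finite spaces, Ben-Moshe \cite{BM} showed that it respects transfers, and Ragimov \cite{Ra} extended it to $K(n)$-local coefficients. Ragimov also proved the second statement for $\pi$-finite spaces and $K(n)$-local coefficients, again for $t=0$. For $t>0$ the fixed points of the general linear group are too large (Section \ref{relation}).

The twisted character map of \cite{St2} uses a different symmetry, the rotation of loops. With $\Twist_h(Y)$ the homotopy orbits of $\Fix_h(Y)_{hG}$ under rotation, the main theorem of that paper is an isomorphism
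\begin{equation}\label{stapleton}
B_t\otimes_{E^0}E^*(Y_{hG})\cong B_t^*\otimes_{(L_{K(t)}E)^*(B(\Q_p/\Z_p)^h)}(L_{K(t)}E)^*(\Twist_h(Y)).
\end{equation}
The ring $B_t$ need not split the $p$-divisible group, but it is still very large. For $t>0$ it contains $h$ new formal variables together with all of their $p$-power division points.

We combine the two symmetries and replace the torus by a $\pi$-finite group. Let $\Lk=(\Z/p^k)^h$ with $k\geq1$, and let
\[
\cA_k=\mathrm{Aut}(B\Lk)\simeq B\Lk\rtimes GL_h(\Z/p^k)
\]
be the group of self-equivalences of $B\Lk$. For a $\pi$-finite space $X$ let $\cL X=\colim_k\Map(B\Lk,X)$. For $X=Y_{hG}$ we interpret $\cL X$ as $\Fix_h(Y)_{hG}$. When $k$ is large, $\cA_k$ acts on $\cL X$, and we set
\[
\Tw(X)=(\cL X)_{h\cA_k}.
\]
The group $\cA_k$ also acts on the localized proper Tate construction
\[
C_{t,k}=L_{K(t)}E^{\tau\Lk},
\]
which realizes the $k$th stage of $C_t$. Informally, $GL_h(\Z/p^k)$ changes the basis of the \'etale quotient of the $p$-divisible group, and $B\Lk$ changes the splitting. Our main result is the following.

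\begin{thmA}
Let $X$ be a $\pi$-finite space or the Borel construction of a finite $G$-CW complex. For all sufficiently large $k$ there is an equivalence of commutative ring spectra
\[
\Theta\colon L_{K(t)}(E^X)\overset{\simeq}{\longrightarrow}\big(C_{t,k}^{\,\cL X}\big)^{h\cA_k}.
\]
Thus $L_t\otimes_{E^0}E^*(X)$ is the cohomology of $\Tw(X)$ with coefficients in the local system $C_{t,k}$. Moreover, $L_{K(t)}E\to C_{t,k}$ is a faithful Galois extension with group $\cA_k$.
\end{thmA}

Galois extensions are meant in the sense of Rognes \cite{Ro}; for $\pi$-finite Galois groups see \cite{BCSY,Ke}. Restricting Theorem A to rotations recovers \eqref{stapleton} and extends it to $\pi$-finite spaces. Theorem A also determines exactly which generalized class functions come from $L_t\otimes_{E^0}E^*(X)$ (Corollary \ref{image}).

If one wants constant coefficients, as in \eqref{stapleton}, then $B_t$ can be replaced by a finite \'etale extension at every height but one.

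\begin{thmB}
Let $X$ and $k$ be as above and let $I=C_{t,k}^{hB\Lk}$. Then $I$ is finite \'etale over $L_{K(t)}E$, of degree $|GL_h(\Z/p^k)|$. If $t\neq1$, then
\[
I\otimes_EE^X\simeq I\,\widehat\otimes_{(L_{K(t)}E)^{B^2\Lk}}\,(L_{K(t)}E)^{(\cL X)_{hB\Lk}},
\]
where $\widehat\otimes$ is the $K(t)$-local tensor product. If $t=1$, this fails for $X=B\Z/p$.
\end{thmB}

The map $\Theta$ is defined for any local system $\cF$ of $T(n)$-local spectra on $X$. Its target is the cohomology of $\Tw(X)$ with coefficients in a local system $\cF^\tau$ of localized Tate constructions. We determine the rings over which it is always an equivalence.

\begin{thmC}
For a $T(n)$-local commutative ring spectrum $R$ the following are equivalent.
\begin{enumerate}
\item $L_{T(t)}R^{\tau G}=0$ for every nonabelian finite group $G$.
\item For every $\pi$-finite space $X$ and every local system $\cF$ of $T(n)$-local $R$-modules on $X$, the map
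\[
\Theta\colon L_{T(t)}\Gamma(X;\cF)\longrightarrow\Gamma(\Tw(X);\cF^\tau)
\]
is an equivalence.
\end{enumerate}
In particular, $\Theta$ is an equivalence for all local systems of $K(n)$-local spectra. When $t=n-1$ it is an equivalence for all local systems of $T(n)$-local spectra.
\end{thmC}

We do not decide whether the $T(n)$-local sphere satisfies (1) when $t\le n-2$.

It is reported in \cite{St2} that Lurie has a method for building the twisted map from the untwisted one, and our argument runs in the same direction. We prove the untwisted isomorphism that we need (Proposition \ref{untwisted}), because we use it for quotients of $\Z_p^h$ and in an auxiliary category. For $\Z_p^h$ and $E$ it is the known theorem recalled above. Its proof borrows the wreath product argument of Carmeli, Schlank, and Yanovski \cite{CSY1}. The step that makes descent work in the generality of Theorem C is a faithfulness statement (Proposition \ref{faithful}), which we deduce from the chromatic homology of Eilenberg--Mac Lane spaces.

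\section{Notation and Conventions}

We work with $\infty$-categories. We write $L=L_{T(t)}$, where $T(0)=\Q$. On $E$-local spectra, $L$ agrees with $L_{K(t)}$. The limit of a local system $\cF$ on a space $X$ is $\Gamma(X;\cF)$, and the limit of a constant system is $M^X$. We write $\Phi^H$ for geometric fixed points and $W_GH=N_G(H)/H$. For a spectrum $M$ with $G$-action, $M^{\tau G}$ is $\Phi^G$ of the associated Borel complete $G$-spectrum. Thus $M^{\tau\Z/p}$ is the usual Tate construction.

Throughout, $R$ is a $T(n)$-local commutative ring spectrum and $\cD$ is the category of $T(n)$-local $R$-modules. For $R=\Sph_{K(n)}$ this is the category of $K(n)$-local spectra.

We use the following results.
\begin{enumerate}
\item[(F1)] \cite{Ku,CSY1} Consider a presentably symmetric monoidal category that receives a symmetric monoidal left adjoint from $\Sp_{T(m)}$. In it, the norm identifies colimits and limits over any $\pi$-finite space $X$. Hence $\Gamma(X;-)$ commutes with colimits and with tensoring by an object, and $\one^X$ is self-dual. For a map $f\colon Y\to X$ of $\pi$-finite spaces, the composite $\one\to f_*\one\simeq f_!\one\to\one$ is given at $x\in X$ by the cardinality $|f^{-1}(x)|\in\pi_0\Sph_{T(m)}$.

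\item[(F2)] An element of $\pi_0\Sph_{T(n)}$ is a unit if its image in $\pi_0E$ is a unit \cite{CSY1}. For a $\pi$-finite space $F$, the image of $|F|$ is the homotopy cardinality of $\Map(B\Z_p^n,F)$, and this rational number lies in $\Z_{(p)}$; see \cite[\S2.2]{CSY2} and \cite{BM}. It is positive if $F$ is nonempty.

\item[(F3)] \cite{RW,HL,CSY1} For a finite abelian $p$-group $A$ and $d>m$, the map $B^dA\to*$ is a $T(m)$-equivalence. The $E$-module $E^{B^n\Z/p}$ is free on $p$ even generators.

\item[(F4)] \cite[Theorem 1.3]{BHN} For $V=(\Z/p)^r$ with $r\geq1$, there is a finite $p$-local $V$-spectrum $W$ whose underlying spectrum is $K(t+r-1)$-acyclic and with $K(t)_*\Phi^VW\neq0$.

\item[(F5)] \cite{MNN} If $G$ is nonabelian, then $(L_E\Sph)^{\tau G}=0$.

\item[(F6)] \cite[Theorem B]{BCSY} Let $t\ge1$, and let $S$ be a connected $\pi$-finite space with $\pi_1S$ a $p$-group and $\pi_{t+1}S$ of order prime to $p$. For a $T(t)$-local commutative ring $A$, the functor $\Gamma(S;-)$ is a symmetric monoidal equivalence from local systems of $T(t)$-local $A$-modules on $S$ to $T(t)$-local $A^S$-modules.
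\end{enumerate}

\section{Transchromatic Coefficients}

\subsection{Localized Tate Constructions}

We start with a well-known consequence of Tate vanishing. In the next lemma and the paragraph after it, $M^G$ denotes genuine fixed points.

\begin{lemma}\label{split}
For a finite group $G$ and a genuine $G$-spectrum $M$, the natural map
\[
L(M^G)\longrightarrow\prod_{(H)}(L\Phi^HM)^{hW_GH}
\]
is an equivalence. The product is over conjugacy classes of subgroups.
\end{lemma}
\begin{proof}
Both sides are exact in $M$. By isotropy separation we may assume that the geometric fixed points of $M$ are concentrated at one class $(H)$. Then $M^G\simeq(\Phi^HM)_{hW_GH}$ and the map is the norm, so (F1) applies.
\end{proof}

For the sphere this is a decomposition of rings. Let $e_G\in\pi_0L(\Sph^G)$ be the idempotent of the factor $H=G$. It acts on every $L(M^G)$, with image $L\Phi^GM$. For a homomorphism $f\colon G'\to G$ we have $\Phi^Hf^*\simeq\Phi^{f(H)}$. An idempotent in a limit of rings is determined by its images in the terms. It follows that
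\begin{equation}\label{idem}
f^*e_G\ \text{ projects onto the factors indexed by the $H\le G'$ with } f(H)=G.
\end{equation}
In particular, $e_{G'}\cdot f^*e_G$ is $e_{G'}$ if $f$ is onto and is zero otherwise. A surjection $f$ therefore induces a ring map $LA^{\tau G}\to LA^{\tau G'}$ for every ring spectrum $A$.

\begin{lemma}\label{vanish}
Let $m\ge t$. Then $L(L_m^f\Sph)^{\tau G}=0$ unless $G$ is a $p$-group generated by $m-t$ elements.
\end{lemma}
\begin{proof}
Write $A=L_m^f\Sph$. Suppose that $G$ is not a $p$-group. The transfer of $1$ from a Sylow $p$-subgroup is a unit in $\pi_0A^{BG}$, because it is a unit at the base point. It maps to zero in $\pi_0A^{\tau G}$, so $A^{\tau G}=0$.

A $p$-group that needs more than $m-t$ generators surjects onto $V=(\Z/p)^{m-t+1}$, so it remains to treat $V$. Take $W$ as in (F4). Its tensor product with the Borel complete $V$-spectrum $A$ is Borel complete and has trivial underlying spectrum, so it is zero. Thus $\Phi^VW\otimes A^{\tau V}=0$. Since $\Phi^VW$ is finite of type at most $t$, the spectrum $A^{\tau V}$ is $T(t)$-acyclic.
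\end{proof}

\begin{definition}
The ring $R$ is \emph{abelian at height $t$} if $LR^{\tau G}=0$ for all nonabelian finite groups $G$.
\end{definition}

A $K(n)$-local ring is abelian at every height, by (F5). Every $R$ is abelian at height $n-1$, by Lemma \ref{vanish} with $m=n$.

The functor $L$ does not respect $T(n)$-local tensor products, so we factor it through a functor that does. Choose a small thick subcategory $\cD_0\subset\cD$ that contains $R$ and the values of the local systems under discussion, and that is closed under tensor products and $\pi$-finite limits. Let
\[
\cC=\Ind(\cD_0)\otimes\Sp_{T(t)}\simeq\mathrm{Fun}^{\mathrm{ex}}(\cD_0^{\mathrm{op}},\Sp_{T(t)}).
\]
This category is presentably symmetric monoidal and (F1) applies to it. Its limits and colimits are computed pointwise. The Yoneda functor
\[
j\colon\cD_0\to\cC,\qquad jM=L\map(-,M),
\]
is exact and symmetric monoidal. Evaluating $jM$ at $R$ gives $LM$.

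Call $N\in\cC$ \emph{small} if $\map(N,-)\colon\cC\to\Sp_{T(t)}$ preserves colimits. Every $jM$ is small. Small objects are closed under retracts and cofibers, and by (F1) they are closed under $\pi$-finite limits.

\begin{lemma}\label{small}
Let $Q_1\to Q_2\to\cdots$ be associative algebras in $\cC$ and let $N$ be small. If $(\colim Q_l)\otimes N=0$, then $Q_l\otimes N=0$ for some $l$.
\end{lemma}
\begin{proof}
The spectrum $A_l=\map(N,Q_l\otimes N)$ is the endomorphism ring of the $Q_l$-module $Q_l\otimes N$. The $T(t)$-local colimit of the $A_l$ vanishes. Let $U$ be a finite $p$-local ring spectrum of type $t$. The ordinary colimit of the rings $U\otimes A_l$ is $T(t)$-local, hence zero, so one of them is zero. The corresponding $A_l$ is $T(t)$-local and $T(t)$-acyclic.
\end{proof}

For a space $P\simeq BG$ and a local system $\cF\colon P\to\cD_0$, set
\[
\tau(P;\cF)=e_G\cdot j\Gamma(P;\cF),\qquad \cO_G=\tau(BG;R).
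\]
The object $\tau(P;\cF)$ is small, it is a module over the commutative algebra $\cO_G$, and its value at $R$ is $L\cF^{\tau G}$. By \eqref{idem} it is contravariantly functorial for maps $P'\to P$ that are onto on $\pi_1$. The algebra $\cO_G$ is a retract of $j(R^{BG})$, so it is dualizable. It is zero exactly when $LR^{\tau G}=0$. Applying Lemma \ref{split} pointwise gives
\begin{equation}\label{splitC}
j\Gamma(BG;\cF)\simeq\prod_{(H)}\tau(BH;\cF)^{hW_GH}.
\end{equation}
If $R$ is abelian at height $t$, then by Lemma \ref{vanish} we have $\cO_H=0$ unless $H$ is an abelian $p$-group of rank at most $h$.

\subsection{Relation to $C_t$}\label{Ct}

Let $R=E$. Over $L_t$, the $p$-divisible group $\G$ of $E$ has an \'etale quotient $\G_{et}$ of height $h$ \cite{St1}. The ring
\[
\pi_0L(E^{B\Lk})=L_t\otimes_{E^0}E^0(B\Lk)
\]
is finite free over $L_t$ and classifies homomorphisms $\Lk^*\to\G$. The spectrum $E^{\tau\Lk}$ is obtained from $E^{B\Lk}$ by inverting the Euler classes of the nontrivial characters. At a geometric point of $L_t/(p,u_1,\dots,u_{t-1})$, such a class is nonzero exactly when the corresponding point of $\G$ has nonzero image in $\G_{et}$.

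Hence $\pi_0C_{t,k}$ is the factor on which $\Lk^*\to\G_{et}[p^k]$ is an isomorphism. This is the $k$th stage of the ring $C_t$ of \cite{St1}. It is finite projective over $L_t$ of rank $p^{kth}|GL_h(\Z/p^k)|$, and in particular it is faithfully flat.

\section{Descended Twisted Character Maps}

\subsection{The Topological Map}

For a finitely generated $\Z_p$-module $\Pi$ and a $\pi$-finite space $X$, put
\[
\Pi_k=\Pi/p^k,\qquad \cL^\Pi X=\colim_k\Map(B\Pi_k,X).
\]
The functor $\cL^\Pi$ preserves finite limits, finite coproducts, and $d$-truncated spaces. In terms of continuous cohomology,
\begin{equation}\label{EM}
\cL^\Pi(B^d\Z/p)\simeq\prod_{i=0}^dK\big(H^i(\Pi;\F_p),d-i\big).
\end{equation}
There are finitely many continuous homomorphisms from $\Pi$ to a finite group, and the cohomology of $\Pi$ with finite coefficients is finite in each degree. Induction up the Postnikov tower shows that $\cL^\Pi X$ is $\pi$-finite.

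We write $\cL=\cL^{\Z_p^h}$ and $M_k(X)=\Map(B\Lk,X)$. The group $\cA_k$ acts on the topological abelian group $B\Lk$ by affine maps, and hence acts on $M_k(X)$. For $l\ge k$, reduction gives a homomorphism $\cA_l\to\cA_k$, and $M_k(X)\to M_l(X)$ is $\cA_l$-equivariant. We now make precise the action of $\cA_k$ on $\cL X$.

\begin{definition}
A \emph{model of level $k$} for $\cL X$ is an $\cA_k$-space $Z$ with an equivariant map $Z\to M_k(X)$ such that $Z\to\cL X$ is an equivalence. Given a model, let $\Tw(X)=Z_{h\cA_k}$.
\end{definition}

The space $\Tw(X)$ is $\pi$-finite, and our results hold for every choice of model. A model of level $k$ gives one of each higher level. If $p^k$ kills all elements of $p$-power order in $G$, then $M_k(BG)$ is itself a model for $\cL BG$.

\begin{prop}
Every $\pi$-finite space has a model.
\end{prop}
\begin{proof}
Let $X$ be $d$-truncated. Call a map $i$-connected if, at all base points, it is bijective on homotopy below degree $i$ and onto in degree $i$. By induction on $i$ we find a level $k$, a $d$-truncated $\pi$-finite $\cA_k$-space $Z$, and an equivariant map $Z\to M_k(X)$ such that $Z\to\cL X$ is $i$-connected. For $i=d+1$ this is a model. For $i=0$ take $Z=M_k(X)$ with $k$ large.

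Suppose that $Z$ has been found for $i$. All homotopy sets involved are finite, so there is an $l\geq k$ with the following two properties at all base points of $Z$. Elements of $\pi_iZ$ that agree in $\pi_i\cL X$ already agree in $\pi_iM_l(X)$. The map $\pi_{i+1}M_l(X)\to\pi_{i+1}\cL X$ is onto.

Take the Moore--Postnikov factorization $Z\to Z'\to M_l(X)$ in which $Z'$ has the homotopy of $Z$ below degree $i$, the image of $\pi_iZ$ in degree $i$, and the homotopy of $M_l(X)$ above degree $i$. It is functorial, hence $\cA_l$-equivariant. The map $Z'\to\cL X$ is $(i+1)$-connected.
\end{proof}

The topological part of the character map is evaluation:
\[
\Tw(X)\longleftarrow(Z\times B\Lk)_{h\cA_k}\longrightarrow X.
\]
A point $w\in\Tw(X)$ determines a fiber $P_w\simeq B\Lk$ of the left map and a map $\alpha_w\colon P_w\to X$. The fiber of $Z\to\Tw(X)$ over $w$ is the space $\Eq(B\Lk,P_w)$ of equivalences. It maps to $M_k(X)$ by composition with $\alpha_w$.

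For a finite $G$-CW complex $Y$, take $k$ so that $p^k$ kills all elements of $p$-power order in $G$. Define $Z(Y)$ by extending $G/H\mapsto M_k(BH)$ along homotopy colimits. This is an $\cA_k$-space with an equivariant map to $M_k(Y_{hG})$. Its underlying space is $\Fix_h(Y)_{hG}$, since both constructions preserve homotopy colimits and they agree on orbits. For $X=Y_{hG}$ we use $Z(Y)$ in place of a model.

\subsection{The Algebraic Map}

Let $\cF\colon X\to\cD_0$ be a local system. Define a local system on $\Tw(X)$ by
\[
\cF^\tau(w)=\tau(P_w;\alpha_w^*\cF).
\]
Restriction along $\alpha_w$, followed by projection onto the image of the idempotent, gives the \emph{descended twisted character map}
\[
\Theta\colon j\Gamma(X;\cF)\longrightarrow\Gamma(\Tw(X);\cF^\tau).
\]
The maps called $\Theta$ in the introduction are its values at $R$. For a constant system $M$ this value is
\[
L(M^X)\longrightarrow\big((LM^{\tau\Lk})^Z\big)^{h\cA_k},
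\]
and it is a map of commutative rings when $M=R$.

We also need untwisted maps. For $\Pi$ as above, let $\cF_k(\alpha)=\tau(B\Pi_k;\alpha^*\cF)$. This is a local system of $\cO_{\Pi_k}$-modules on $\Map(B\Pi_k,X)$. Restriction and projection give
\[
\chi_k\colon\cO_{\Pi_k}\otimes j\Gamma(X;\cF)\longrightarrow\Gamma(\Map(B\Pi_k,X);\cF_k).
\]
Put $\cO_\Pi=\colim_k\cO_{\Pi_k}$. On each $\Map(B\Pi_k,X)$, form the colimit over $l\geq k$ of the restrictions of the $\cF_l$. These colimits are compatible, so they define a local system $\cF_\infty$ on $\cL^\Pi X$ and a map
\[
\chi_\infty\colon\cO_\Pi\otimes j\Gamma(X;\cF)\longrightarrow\Gamma(\cL^\Pi X;\cF_\infty).
\]
All of these maps are natural in $X$. If $\cF=R$, then $\cF_\infty$ is constant with value $\cO_\Pi$.

\subsection{The Isomorphism}

We will reduce to finite groupoids by means of the following covers.

\begin{lemma}\label{cover}
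Let $X$ be connected, $\pi$-finite, and $d$-truncated, with $d\ge2$. There is a map $f\colon Y\to X$ from a $(d-1)$-truncated $\pi$-finite space such that $R\to f_*R$ has a retraction in $\cD^X$ and $\cL^\Pi f$ is onto on $\pi_0$.
\end{lemma}
\begin{proof}
Suppose that $Y$ is nonempty, $\pi$-finite, and $(d-1)$-truncated, and that $Y\to X$ has fiber $F$. For example, $Y$ may be a point. The space
\[
Y'=(\underbrace{Y\times_X\cdots\times_XY}_{p})_{h\Z/p}
\]
has the same three properties, and its fiber over $X$ is $F'=(F^p)_{h\Z/p}$.

Let $a$ and $a'$ be the images of $|F|$ and $|F'|$ in $\pi_0E$. We compute $a'$ by (F2), summing over the $p^n$ homomorphisms $\Z_p^n\to\Z/p$ with weight $1/p$. The trivial one contributes $a^p$. Each of the others has kernel isomorphic to $\Z_p^n$ and contributes $a$. So
\[
a'=\frac{a^p+(p^n-1)a}{p}.
\]
We have $a\neq0$. If its $p$-adic valuation is positive, then the valuation of $a'$ is smaller by one. After finitely many steps, $|F|$ is therefore a unit, by (F2). Then (F1) gives the retraction.

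Finally, add to $Y$ a copy of some $B\Pi_k$ for each component of $\cL^\Pi X$. This makes $\cL^\Pi f$ onto on $\pi_0$, and the retraction persists.
\end{proof}

Say that $\Pi$ is \emph{maximal for $Q\in\cC$ from level $k_0$} if the following holds for all $k\ge k_0$: whenever an abelian group $H$ is killed by $p^k$ and has a non-injective surjection onto $\Pi_k$, we have $Q\otimes\cO_H=0$. By Lemma \ref{vanish}, the module $\Z_p^h$ is maximal for $\one$ from level $1$.

\begin{prop}\label{untwisted}
Let $R$ be abelian at height $t$, and let $\Pi$ be maximal for $Q$ from level $k_0$.
\begin{enumerate}
\item If $X=BG$, $k\ge k_0$, and $p^k$ kills all elements of $p$-power order in $G$, then $Q\otimes\chi_k$ is an equivalence.
\item For every $\pi$-finite $X$, the map $Q\otimes\chi_\infty$ is an equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By (F1) and the monoidality of $j$, the source of $\chi_k$ is the image of $e_{\Pi_k}$ on $j\Gamma(B\Pi_k\times BG;\cF)$. By \eqref{idem} and \eqref{splitC}, it is the product of the objects $\tau(BH;\cF)^{hW}$ over the conjugacy classes of subgroups $H\le\Pi_k\times G$ that surject onto $\Pi_k$. Here $W$ is the Weyl group of $H$.

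Tensoring with $Q$ kills such a factor unless $Q\otimes\cO_H\neq0$. In that case $H$ is an abelian $p$-group, so it is killed by $p^k$. By maximality it maps isomorphically to $\Pi_k$. So $H$ is the graph of a homomorphism $\alpha\colon\Pi_k\to G$, and $W$ is the centralizer $C(\alpha)$. Now
\[
\Map(B\Pi_k,BG)\simeq\coprod_{[\alpha]}BC(\alpha).
\]
The projection onto the factors indexed by graphs is $\chi_k$, since both maps restrict along the graph of $\alpha$ and then apply $e_{\Pi_k}$.

(2) Let $X$ be $d$-truncated. We use induction on $d$, and we may assume that $X$ is connected. If $d\le1$, then $\Map(B\Pi_k,X)$ is independent of $k$ for large $k$. By (F1), $\chi_\infty$ is the colimit of the $\chi_k$, so (1) applies.

Let $d\ge2$. Choose $f\colon Y\to X$ as in Lemma \ref{cover} and let $Y_\bullet$ be its \v Cech nerve. Each $Y_m$ is $\pi$-finite and $(d-1)$-truncated, so the claim holds for it. It suffices to show that both sides of $Q\otimes\chi_\infty$ take $Y_\bullet\to X$ to a limit diagram.

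For the target, $\cL^\Pi Y_\bullet$ is the \v Cech nerve of a map that is onto on $\pi_0$, so its realization is $\cL^\Pi X$. By (F1) the target is $\Gamma(\cL^\Pi X;Q\otimes\cF_\infty)$, and this is the required limit.

For the source, let $A=f_*R$. By (F1), the pushforward to $X$ of the restriction of $\cF$ to $Y_m$ is $\cF\otimes A^{\otimes(m+1)}$. Since $R$ is a retract of $A$, the augmented cosimplicial object $\cF\to\cF\otimes A^{\otimes(\bullet+1)}$ is a retract of its tensor product with $A$. The latter is split. A retract of a split cosimplicial object is taken to a limit diagram by every functor, in particular by $Q\otimes\cO_\Pi\otimes j\Gamma(X;-)$.
\end{proof}

From now on write $\cO_k=\cO_{\Lk}$ and $\cO_\infty=\cO_{\Z_p^h}$.

\begin{prop}\label{faithful}
Let $R$ be abelian at height $t$. If $N\in\cC$ and $\cO_k\otimes N=0$ for some finite $k$, then $N=0$.
\end{prop}
\begin{proof}
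Suppose that $N\neq0$, and let $Q$ be its internal endomorphism algebra. Then $Q\neq0$. Since $\cO_k$ is dualizable, $\cO_k\otimes Q=0$. We will find a module $\Pi$ that is maximal for $Q$, and then show that it cannot exist.

\emph{Step 1: the choice of $\Pi$.} Let $\mathcal S$ be the class of finite abelian $p$-groups $H$ with $Q\otimes\cO_H\ne0$. It contains the trivial group, and it is closed under quotients because surjections induce algebra maps. Its members have rank at most $h$, and $\Lk\notin\mathcal S$.

For $\mu\in(\mathbb N\cup\{\infty\})^h$ let $\Pi(\mu)=\prod_i\Z_p/p^{\mu_i}$, where $p^\infty=0$. Call $\mu$ allowed if $\Pi(\mu)_l\in\mathcal S$ for all $l$. The set of allowed $\mu$ is nonempty and closed under suprema of chains. Choose a maximal element $\mu$, put it in decreasing order, and let $\Pi=\Pi(\mu)$.

We claim that $\Pi$ is maximal for $Q$ from some level. If not, then for arbitrarily large $l$ there is an $H\in\mathcal S$ that is killed by $p^l$ and has a non-injective surjection onto $\Pi_l$. Write $H=\prod_i\Z/p^{\nu_i}$ with $\nu$ decreasing. Then $l\geq\nu_i\ge\min(\mu_i,l)$ for all $i$. The second inequality is strict for some $i$, and for that $i$ the entry $\mu_i$ is finite. One index $i$ occurs for infinitely many $l$. Raising $\mu_i$ by one then gives an allowed sequence, contrary to the choice of $\mu$.

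Let $Q'=Q\otimes\cO_\Pi$. By Lemma \ref{small} applied to the small object $\one$, we have $Q'\neq0$. Proposition \ref{untwisted} gives equivalences, natural in the $\pi$-finite space $X$,
\begin{equation}\label{test}
Q'\otimes j(R^X)\simeq(Q')^{\cL^\Pi X}.
\end{equation}

\emph{Step 2: $\Pi$ is torsion free.} Take $X=B^{n+1}\Z/p$. By (F3), restriction to the base point is an equivalence on the left of \eqref{test}, and so also on the right. Each further component of $\cL^\Pi X$ would contribute a factor having $Q'$ as a retract. So $\cL^\Pi X$ is connected, and $H^{n+1}(\Pi;\F_p)=0$ by \eqref{EM}. A nontrivial finite cyclic summand of $\Pi$ would give cohomology in every degree. Hence $\Pi\cong\Z_p^r$. Since $\Lk\notin\mathcal S$, we have $r<h$.

\emph{Step 3: the rank cannot be less than $h$.} Take $X=B^n\Z/p$, and let $J$ be the fiber of the restriction $R^X\to R$ to the base point. By \eqref{EM}, $\cL^\Pi X$ is a product of spaces $B^d\Z/p$ with $d\ge n-r>t$. By (F3) and \eqref{test} it follows that $Q'\otimes jJ=0$.

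On the other hand, $J$ is dualizable. Its dimension comes from an element of $\pi_0\Sph_{T(n)}$ whose image in $\pi_0E$ is $p-1$, by (F3). So the dimension is a unit, by (F2). Thus $\one$ is a retract of $jJ\otimes(jJ)^\vee$, and $Q'=0$. This is a contradiction.
\end{proof}

\begin{thm}\label{main}
Let $R$ be abelian at height $t$. For every $\pi$-finite space $X$, every model $Z$ of level $k$, and every local system $\cF$, the map
\[
\Theta\colon j\Gamma(X;\cF)\longrightarrow\Gamma(\Tw(X);\cF^\tau)
\]
is an equivalence. There are also equivalences
\begin{equation}\label{galois}
\cO_k\otimes j\Gamma(X;\cF)\simeq\Gamma(Z;\cF_k),\qquad \cO_k\otimes\cO_k\simeq\cO_k^{\cA_k},\qquad \one\simeq\cO_k^{h\cA_k}.
\end{equation}
\end{thm}
\begin{proof}
We use Proposition \ref{untwisted} with $\Pi=\Z_p^h$ and $Q=\one$. Let $l$ be $k$ or $\infty$. For a space $P\simeq B\Lk$ and a local system $\cG$ on it, $M_k(P)\simeq\cL P$, and $\chi_l$ is an equivalence
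\[
\cO_l\otimes j\Gamma(P;\cG)\simeq\Gamma(M_k(P);\cG_l).
\]
By \eqref{idem}, the idempotent of $P$ acts on $\cG_l(\alpha)$ as the identity if $\alpha$ is onto on $\pi_1$, and as zero otherwise. The maps $B\Lk\to P$ that are onto on $\pi_1$ are the equivalences. We obtain
\begin{equation}\label{fiberwise}
\cO_l\otimes\tau(P;\cG)\simeq\Gamma(\Eq(B\Lk,P);\cG_l),
\end{equation}
naturally in $(P,\cG)$.

Apply this to $(P_w,\alpha_w^*\cF)$ and take the limit over $w\in\Tw(X)$. The spaces $\Eq(B\Lk,P_w)$ are the fibers of $Z\to\Tw(X)$, so (F1) gives
\begin{equation}\label{total}
\cO_l\otimes\Gamma(\Tw(X);\cF^\tau)\simeq\Gamma(Z;\cF_l).
\end{equation}
By the naturality of $\chi_l$ for the maps $\alpha_w$, the composite of $\cO_l\otimes\Theta$ with \eqref{total} is $\chi_l$ followed by restriction to $Z$. For $l=\infty$ this composite is an equivalence, by Proposition \ref{untwisted}(2) and the definition of a model.

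So the cofiber $N$ of $\Theta$ satisfies $\cO_\infty\otimes N=0$. The source and target of $\Theta$ are small, and hence so is $N$. By Lemma \ref{small}, $\cO_m\otimes N=0$ for some finite $m$. By Proposition \ref{faithful}, $N=0$.

The first equivalence of \eqref{galois} now follows from \eqref{total} with $l=k$. The second is \eqref{fiberwise} for $\cG=R$. The third is $\Theta$ for $X=Z=*$ and $\cF=R$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Evaluating Theorem \ref{main} at $R$ shows that (1) implies (2). Conversely, let $G$ be nonabelian, and take $X=BG$ and $\cF=R$. No homomorphism $\Lk\to G$ is onto. By \eqref{idem}, $e_G$ maps to zero in every stalk of the target of $\Theta$, and hence in the target itself. If $\Theta$ is an equivalence, then $e_G=0$ in $\pi_0L(R^{BG})$, so $LR^{\tau G}=0$. The last two assertions are the cases $R=\Sph_{K(n)}$ and $R=\Sph_{T(n)}$.
\end{proof}

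\begin{proof}[Proof of Theorem A]
Take $R=E$. For $\pi$-finite $X$, the equivalence $\Theta$ is given by Theorem \ref{main}. For $X=Y_{hG}$, both sides of $\Theta$ take finite homotopy colimits in $Y$ to limits. So we may assume that $Y=G/H$, and this is the case $X=BH$. The same argument extends the first equivalence of \eqref{galois} to $X=Y_{hG}$.

In both cases $E^X$ is a dualizable $K(n)$-local $E$-module, and is therefore perfect \cite[Proposition 10.11]{Ma}. Thus $L(E^X)\simeq LE\otimes_EE^X$. Its homotopy groups are $L_t\otimes_{E^0}E^*(X)$, because $L_t$ is flat over $E^0$.

Finally, $\cO_k$ is a retract of a finite sum of copies of $\one$. So evaluation at $E$ takes $\cO_k\otimes-$ to $C_{t,k}\otimes_{LE}-$. Writing $C=C_{t,k}$, the equivalences \eqref{galois} become
\begin{equation}\label{galoisE}
C\otimes_EE^X\simeq C^Z,\qquad C\otimes_{LE}C\simeq C^{\cA_k},\qquad LE\simeq C^{h\cA_k}.
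\end{equation}
The last two are the Galois conditions, and $C$ is faithfully flat by Section \ref{Ct}.
\end{proof}

\begin{example}
Let $t=n-1$, $k=1$, and $X=B\Z/p$. The essential maps $B\Z/p\to X$ form a single free $\cA_1$-orbit, so
\[
\Tw(X)\simeq(B\Z/p\times B\cA_1)\amalg *.
\]
Theorem A reads $L(E^{B\Z/p})\simeq(LE)^{B\Z/p}\times C_{n-1,1}$. The ranks over $L_t$ are $p^n=p^{n-1}+p^{n-1}(p-1)$.
\end{example}

For general coefficients the case of a point is already of interest.

\begin{cor}
Let $M$ be an $E$-local spectrum, or let $M$ be $L_n^f$-local and $t=n-1$. Then for every $k\geq1$,
\[
L_{T(t)}L_{T(n)}M\simeq\big(L_{T(t)}M^{\tau\Lk}\big)^{h\cA_k}.
\]
\end{cor}
\begin{proof}
The fiber of $M\to L_{T(n)}M$ is $L_{n-1}^f$-local. By Lemma \ref{vanish} with $m=n-1$, it does not contribute to the right side. Now apply Theorem C to $X=*$ and $\cF=L_{T(n)}M$, which is $K(n)$-local in the first case.
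\end{proof}

\subsection{Relation to \cite{St2}}\label{relation}

We keep $R=E$ and $C=C_{t,k}$, and let $X$ be as in Theorem A. For any map of spaces $S\to B\cA_k$, put
\[
C_S=\Gamma(S;C),\qquad \Tw_S(X)=S\times_{B\cA_k}\Tw(X).
\]
The first equivalence of \eqref{galoisE} is $\cA_k$-equivariant, since it is the $C$-linear extension of $\Theta$. Tensoring with a perfect module commutes with limits. Taking limits over $S$ in the first two equivalences therefore gives
\begin{equation}\label{S}
C_S\otimes_EE^X\simeq\Gamma(\Tw_S(X);C),\qquad C\otimes_{LE}C_S\simeq C^{F},
\end{equation}
where $F$ is the fiber of $S\to B\cA_k$.

The choice $S=B\cA_k$ is Theorem A, and $S=*$ is the untwisted character isomorphism. For $S=BGL_h(\Z/p^k)$ we have $F\simeq B\Lk$. So the fixed points of $GL_h(\Z/p^k)$ on $C$ have rank $p^{kth}$ over $LE$, which exceeds one whenever $t>0$. The correct statement about invariants is the following.

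\begin{cor}\label{image}
The character map $L_t\otimes_{E^0}E^*(X)\to C^*(Z)$ is injective. Its image is the equalizer of the two maps
\[
C^*(Z)\rightrightarrows C^*(\cA_k\times Z)
\]
induced by the action of $\cA_k$ on $C^Z$ and by the projection to $Z$.
\end{cor}
\begin{proof}
Apply \eqref{S} to the \v Cech nerve of $*\to B\cA_k$. By the Galois condition, this identifies the cosimplicial spectrum $C^{\cA_k^\bullet\times Z}$ with $C^{\otimes_{LE}(\bullet+1)}\otimes_EE^X$. On homotopy groups, the latter is the Amitsur complex of the faithfully flat map $L_t\to\pi_0C$ with coefficients in $L_t\otimes_{E^0}E^*(X)$. That complex is a resolution.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $S=B^2\Lk$. Then $C_S=I$, $\Tw_S(X)=Z_{hB\Lk}$, and $F=GL_h(\Z/p^k)$. By \eqref{S}, $C\otimes_{LE}I$ is a product of $|F|$ copies of $C$. Faithfully flat descent shows that $I$ is finite \'etale of degree $|F|$.

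Let $q\colon\Tw_S(X)\to S$ be the projection. Since $C$ is finite projective over $LE$, the equivalence \eqref{S} can be written as
\[
I\otimes_EE^X\simeq\Gamma(S;C\otimes_{LE}q_*LE).
\]
For $t\ge2$ we have $\pi_1S=\pi_{t+1}S=0$, so $\Gamma(S;-)$ is symmetric monoidal by (F6). This gives the formula. For $t=0$, the space $S$ is simply connected and rationally acyclic. Then $\Gamma(S;-)$ is evaluation at a point, and the formula follows again.

Now let $t=1$ and $X=B\Z/p$. The space $Z$ has one component $B\Z/p$ for each $\alpha\colon\Lk\to\Z/p$, and $B\Lk$ acts on it by translation through $\alpha$. So
\[
Z_{hB\Lk}\simeq(B\Z/p\times B^2\Lk)\amalg\coprod_{\alpha\ne0}B^2(\ker\alpha).
\]
By (F3), the right side of the formula is free over $I$ of rank $p+p^h-1$. The left side is free of rank $p^{h+1}$. The difference is $(p-1)(p^h-1)\neq0$.
\end{proof}

It remains to recover \eqref{stapleton}. Let $S=B(\Q_p/\Z_p)^h$, and let $T$ be a second copy of $(\Q_p/\Z_p)^h$. Multiplication by $p^k$ gives a fibration $BT\to S$ with fiber $B\Lk$, which is classified by a map $S\to B\cA_k$.

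Pushing the extension $\Lk\to T\to(\Q_p/\Z_p)^h$ forward along $\alpha\colon\Lk\to C(\alpha)$ gives the group called $T(\alpha)$ in \cite{St2}. Hence $\Tw_S(Y_{hG})\simeq\Twist_h(Y)$. After relabeling the components by $\alpha\mapsto\alpha^{-1}$, our evaluation map is the topological part of the twisted character map of \cite{St2}.

A basis of $E^0(B\Lk)$ lifts to $E^0(BT)$. So the local system $E^{B\Lk}$ on $S$ is a finite sum of constant systems $E$, and $C|_S$ is a retract of a finite sum of constant systems $LE$. The first equivalence of \eqref{S} therefore becomes
\[
C_S\otimes_EE^X\simeq C_S\otimes_{(LE)^S}(LE)^{\Tw_S(X)}.
\]
By Section \ref{Ct}, the ring $\pi_0C_S$ is the factor of $(LE)^0(S)\otimes_{E^0(S)}E^0(BT)$ on which $\Lk^*\to\G_{et}[p^k]$ is an isomorphism. It is finite projective over $(LE)^0(S)$ and flat over $E^0$. By the construction of $B_t$ in \cite{St2}, it maps to $B_t$. Taking homotopy groups and extending scalars along this map gives \eqref{stapleton}, both for finite $G$-CW complexes and for all $\pi$-finite spaces.

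\end{document}
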